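\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\A}{\mathbf{A}}
\newcommand{\md}[1]{\boldsymbol{#1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\doo}{\textsc{do}}
\newcommand{\Mult}{\text{\textit{\textbf{Mult}}}_{\mathcal{L}}}
\newcommand{\Sig}{\boldsymbol{\Sigma}_{\mathcal{L}}}
\let\leq\leqslant

\begin{document}

\begin{center}
{\Large A Direct Approach to the Representation Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ {\small Cintula, Gil-F\'erez, Moraschini and Paoli showed that a module over a dually integral po-semiring has the representation property exactly when it is onto-projective. We give a shorter proof, in which the only representation needed is the inverse image map of a projection. The proof dispenses with the homomorphism theorem for deductive operators and with image factorisations. It also shows that the property need only be tested on isomorphisms, and only for the least deductive operator. We then treat the module of finite multisets of formulas directly, without the theory of cyclic projective modules.}

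\section{Introduction}

There are two natural ways of saying that two consequence relations are the same up to notation. One may ask for translations between their syntactic objects, or one may ask for an isomorphism between their structures of theories that respects substitutions. Blok and Pigozzi~\cite{BP} proved that the two demands agree when a propositional logic is compared with an equational consequence. Blok and J\'onsson~\cite{BJ} then placed the question in the setting of monoid actions. There it becomes the \emph{representation problem}: when does every embedding between structures of theories come from a translation?

\paragraph{Projectivity.}
Galatos and Tsinakis~\cite{GT} answered this question for modules over complete residuated lattices: the modules with the required property are the projective ones. Corresponding results were obtained by Galatos and Gil-F\'erez~\cite{GG} for modules over quantaloids, and by Font and Moraschini~\cite{FM} for sets with a monoid action.

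\paragraph{Multisets of premisses.}
When repetitions of a premiss matter, premisses are combined by a sum that is not idempotent. For this situation Cintula, Gil-F\'erez, Moraschini and Paoli~\cite{CGMP} introduced deductive operators on modules over partially ordered semirings. The central theorem of their categorical development, and the subject of this note, is that the representation property is again equivalent to projectivity with respect to onto morphisms~\cite[Theorem~4.13]{CGMP}.\footnote{Numbered references to~\cite{CGMP} are to its arXiv version.} Their proof adapts that of~\cite{GT}, and we know of no later proof for these modules. The more recent work of Madanshekaf, P\v{r}enosil, Khanjanzadeh Seresti and Tsinakis~\cite{MPST} approaches multiset consequence through a different category, whose objects have all non-empty joins.

\paragraph{The idea of the proof.}
The substantial direction derives projectivity from the representation property. One is given morphisms $f$ and $g$ with a common codomain, $f$ being onto, and has to lift $g$ along $f$. In~\cite{CGMP} each of the two morphisms is turned into a deductive operator, and the two quotients are compared by means of a homomorphism theorem. We consider instead the pairs $\langle a,s\rangle$ with $g(a)=f(s)$, and let deduction between such pairs ignore the second coordinate. The resulting theories are plainly a copy of the domain of $g$. A translation inducing this copy must keep $a$ and supply an $s$, and this is the lifting.

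Passing to a pullback in order to replace a lifting problem by a splitting problem is a textbook device in algebra and category theory. Our contribution is to notice how much of the argument it removes here.

\section{Preliminaries}

All the notions below are those of~\cite{CGMP}. None of the results of that paper is used in the proofs of our theorems.

\subsection{Modules}

A \emph{dually integral Abelian pomonoid} is a commutative monoid $\langle R,+,0\rangle$ with a partial order $\leq$ for which $+$ is monotone and $0$ is least. A \emph{dually integral po-semiring} is such a pomonoid with a second monoid structure $\langle\cdot,1\rangle$, where multiplication is monotone, distributes over $+$ on both sides, and has $0$ as an absorbing element. We fix one such po-semiring $\A$, and write $\sigma,\pi$ for its elements.

\begin{definition}
An \emph{$\A$-module} $\md{R}$ is a dually integral Abelian pomonoid with a map $\ast\colon A\times R\to R$, monotone in each argument, such that
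\begin{gather*}
(\sigma\cdot\pi)\ast a=\sigma\ast(\pi\ast a),\qquad 1\ast a=a,\qquad 0\ast a=0,\\
\sigma\ast(a+b)=\sigma\ast a+\sigma\ast b,\qquad (\sigma+\pi)\ast a=\sigma\ast a+\pi\ast a.
\end{gather*}
A \emph{morphism} is a monotone map preserving $+$, $0$ and the action. The module $\md{R}$ is \emph{onto-projective} if, for all morphisms $f\colon\md{S}\to\md{T}$ and $g\colon\md{R}\to\md{T}$ with $f$ onto, some morphism $h\colon\md{R}\to\md{S}$ satisfies $fh=g$.
\end{definition}

The isomorphisms are the onto morphisms that reflect the order. The product of two modules is a module, with componentwise order and operations. So is any subset of a module that contains $0$ and is closed under $+$ and the action.

\subsection{Deductive operators}

\begin{definition}\label{d:do}
An \emph{action-invariant deductive operator} on $\md{R}$, here called a \doo\ for short, is a map $\delta\colon R\to\wp(R)$ such that, for all $a,b,c\in R$ and $\sigma\in A$:
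\begin{enumerate}
\item $a\in\delta(a)$.
\item If $a\leq b$ or $a\in\delta(b)$, then $\delta(a)\subseteq\delta(b)$.
\item If $a\in\delta(b)$, then $a+c\in\delta(b+c)$ and $\sigma\ast a\in\delta(\sigma\ast b)$.
\end{enumerate}
\end{definition}

One thinks of $\delta(b)$ as the theory generated by $b$. The conditions say exactly that
\begin{equation}\label{e:pre}
\text{``$a\in\delta(b)$'' is a preorder that contains $\leq$ and is preserved by $+\,c$ and by $\sigma\,\ast$.}
\end{equation}
In particular, $\dn a=\{b\in R: b\leq a\}$ defines a \doo, which is the least one on $\md{R}$.

The theories of a \doo\ $\delta$ form the structure $\md{R}_\delta$. Its universe is $\{\delta(a):a\in R\}$, its order is inclusion, its zero is $\delta(0)$, and its operations are
\[
\delta(a)+\delta(b)=\delta(a+b),\qquad \sigma\ast\delta(a)=\delta(\sigma\ast a).
\]
The following fact is needed for the main theorem to make sense, so we include the verification.

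\begin{lemma}\label{l:quot}
$\md{R}_\delta$ is an $\A$-module, and $\delta\colon\md{R}\to\md{R}_\delta$ is an onto morphism.
\end{lemma}

\begin{proof}
By items 1 and 2 of Definition~\ref{d:do}, $\delta(a)\subseteq\delta(b)$ iff $a\in\delta(b)$. Item 3 and the commutativity of $+$ then show that the operations are well defined and monotone in their arguments from $\md{R}_\delta$. The map $\delta$ is onto, is monotone, and preserves the operations. Hence it carries over to $\md{R}_\delta$ the equational axioms, the inequality $0\leq a$, and the inequalities $\sigma\ast a\leq\pi\ast a$ for $\sigma\leq\pi$.
\end{proof}

\begin{definition}
Let $\delta$ and $\gamma$ be \doo's on $\md{R}$ and $\md{S}$. A \emph{representation} of $\delta$ into $\gamma$ is an injective, order-reflecting morphism $\Phi\colon\md{R}_\delta\to\md{S}_\gamma$. It is \emph{induced} if $\gamma\tau=\Phi\delta$ for some morphism $\tau\colon\md{R}\to\md{S}$. The module $\md{R}$ has the \emph{representation property} (REP) if every representation of a \doo\ on $\md{R}$ into a \doo\ on any $\A$-module is induced.
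\end{definition}

\subsection{Overview of the results}

Section~\ref{s:main} proves the main theorem of~\cite{CGMP}, together with a further equivalent condition that is not stated there.

\begin{thmA}[see Theorem~\ref{t:main}]
An $\A$-module $\md{R}$ has the REP iff it is onto-projective. Both properties follow already if every isomorphism of the form $\md{R}_{\dn}\to\md{S}_\gamma$ is induced.
\end{thmA}

Section~\ref{s:mult} recovers its principal application, \cite[Theorem~4.18]{CGMP}.

\begin{thmB}[see Theorem~\ref{t:mult}]
The module of finite multisets of formulas is cyclic and onto-projective, and so has the REP.
\end{thmB}

\section{Action-invariant representations}\label{s:main}

\subsection{The characterisation}

\begin{theorem}\label{t:main}
For an $\A$-module $\md{R}$, the following are equivalent:
\begin{enumerate}
\item $\md{R}$ is onto-projective.
\item $\md{R}$ has the REP.
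\item For every \doo\ $\gamma$ on any $\A$-module $\md{P}$, every isomorphism $\Phi\colon\md{R}_{\dn}\to\md{P}_\gamma$ is induced.
\end{enumerate}
\end{theorem}

\begin{proof}
Assuming 1, a representation $\Phi\colon\md{R}_\delta\to\md{S}_\gamma$ is induced by any lifting of $\Phi\delta$ along the onto morphism $\gamma\colon\md{S}\to\md{S}_\gamma$. So 1 implies 2, and 3 is a special case of 2.

Assume 3, and let $f\colon\md{S}\to\md{T}$ and $g\colon\md{R}\to\md{T}$ be morphisms with $f$ onto. Since $f$ and $g$ preserve the operations,
\[
P=\{\langle a,s\rangle\in R\times S: g(a)=f(s)\}
\]
is the universe of a submodule $\md{P}$ of $\md{R}\times\md{S}$. Its projections $p\colon\md{P}\to\md{R}$ and $q\colon\md{P}\to\md{S}$ are morphisms with $gp=fq$, and $p$ is onto because $f$ is. For $X\subseteq R$ and $u\in P$, set
\[
\Phi(X)=p^{-1}(X)\qquad\text{and}\qquad \gamma(u)=\Phi(\dn p(u)).
\]
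Thus $v\in\gamma(u)$ just means that $p(v)\leq p(u)$. This relation satisfies~\eqref{e:pre}, as $p$ is a morphism, so $\gamma$ is a \doo\ on $\md{P}$.

Because $p$ is onto, $\Phi$ maps $\md{R}_{\dn}$ onto $\md{P}_\gamma$, and $X\subseteq Y$ iff $\Phi(X)\subseteq\Phi(Y)$. Moreover $\Phi$ preserves the operations. Indeed $\Phi(\dn 0)=\gamma(0)$, and for $a=p(u)$ and $b=p(v)$,
\[
\Phi(\dn a+\dn b)=\gamma(u+v)=\Phi(\dn a)+\Phi(\dn b),\qquad
\Phi(\sigma\ast\dn a)=\gamma(\sigma\ast u)=\sigma\ast\Phi(\dn a).
\]
So $\Phi\colon\md{R}_{\dn}\to\md{P}_\gamma$ is an isomorphism, and by 3 it is induced by some morphism $\tau\colon\md{R}\to\md{P}$. For each $a\in R$ this gives
\[
\Phi(\dn a)=\gamma(\tau(a))=\Phi(\dn p\tau(a)),
\]
whence $p\tau(a)=a$. Therefore $f(q\tau)=gp\tau=g$, and $q\tau$ is the required lifting.
\end{proof}

The whole construction is displayed below.
\[
\begin{tikzcd}
\md{R}\ar[r,dashed,"\tau"]\ar[dr,equal] & \md{P}\ar[r,"q"]\ar[d,two heads,"p"] & \md{S}\ar[d,two heads,"f"]\\
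 & \md{R}\ar[r,swap,"g"] & \md{T}
\end{tikzcd}
\]

Observe that the condition ``every isomorphism $\md{R}_\delta\to\md{S}_\gamma$ is induced'' lies between items 2 and 3, and is therefore equivalent to them. Restricting attention to \emph{equivalences} between operators, as one does in the theory of algebraisability, thus yields the same class of modules.

\subsection{Comparison with the earlier proof}

The implication from 1 to 2 is immediate in both treatments. For the converse, \cite[Lemma~4.10]{CGMP} assigns to each morphism $k$ an operator $k^\ast$, and shows that the associated module of theories is isomorphic to the image of $k$, through a map $\hat k$ defined on representatives. This lemma is applied to both $f$ and $g$. The REP is then invoked for the composite $\hat f^{-1}\circ i\circ\hat g$, where $i$ is the inclusion of the image of $g$ in $\md{T}$, and the lifting equation is obtained by cancelling these maps.

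Our operator $\gamma$ is $p^\ast$ in that notation, but the homomorphism theorem is no longer needed. Only one operator has to be constructed, and no image submodule or composite representation appears. The map $\Phi$ is given by a formula on arbitrary subsets, so there is no question of its being well defined. Everything required of it has been checked above from the surjectivity of $p$.

\begin{remark}\upshape
Our argument is also independent of the isomorphism between the posets of deductive relations, operators and systems in~\cite[Theorem~3.17]{CGMP}, whose clause on systems needs a small correction. No action is involved in that statement. Operators are ordered pointwise, and systems, which are the families $\delta(R)=\{\delta(a):a\in R\}$, are ordered by $\supseteq$. On $\langle\mathbb{N},\leq,+,0\rangle$ the systems $\{\dn n:n\in\mathbb{N}\}$ and $\{\mathbb{N}\}$ are disjoint. Since systems are non-empty, there is no greatest system under $\supseteq$, although there is a greatest operator.

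The order on systems should be read off the following equivalence: $\delta\leq\gamma$ pointwise iff each member of $\gamma(R)$ is a union of members of $\delta(R)$. Indeed, in the first case $\gamma(a)=\bigcup\{\delta(b):b\in\gamma(a)\}$. In the second, $a\in\delta(b)\subseteq\gamma(a)$ for some $b$, and so $\delta(a)\subseteq\gamma(a)$. The results of~\cite{CGMP} on the REP are not affected.
\end{remark}

\section{Multisets of formulas}\label{s:mult}

Let $\mathcal{L}$ be a propositional language. We write finite multisets in square brackets, add them by adding multiplicities, and order them by comparing multiplicities. The finite multisets of $\mathcal{L}$-substitutions form a dually integral po-semiring $\Sig$, and the finite multisets of $\mathcal{L}$-formulas form a $\Sig$-module $\Mult$, where
\[
[\sigma_i]_{i}\cdot[\pi_j]_{j}=[\sigma_i\circ\pi_j]_{i,j}
\qquad\text{and}\qquad
[\sigma_i]_{i}\ast[\varphi_j]_{j}=[\sigma_i(\varphi_j)]_{i,j}.
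\]
This is the motivating example of~\cite{CGMP}, because its \doo's correspond to the substitution-invariant multiset deductive relations. A module is \emph{cyclic} if all its elements are scalar multiples of a single one.

In~\cite{CGMP} the next theorem is deduced from two lemmas and a characterisation of the cyclic onto-projective modules. The lifting can simply be written down. The use of constant substitutions for this purpose is familiar from~\cite{BP} and underlies the proof in~\cite{CGMP} as well; only the intermediate theory is omitted here.

\begin{theorem}\label{t:mult}
$\Mult$ is cyclic and onto-projective, and hence has the REP.
\end{theorem}

\begin{proof}
Let $\kappa_\varphi$ be the substitution that sends every variable to $\varphi$. For $\Gamma=[\varphi_1,\dots,\varphi_n]$, set $\kappa(\Gamma)=[\kappa_{\varphi_1},\dots,\kappa_{\varphi_n}]$. The map $\kappa$ preserves sums, the empty multiset and the order. Fix a variable $x$. From $\sigma\circ\kappa_\varphi=\kappa_{\sigma(\varphi)}$ and $\kappa_\varphi(x)=\varphi$ we get, for every scalar $\mathfrak{X}$,
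\[
\kappa(\mathfrak{X}\ast\Gamma)=\mathfrak{X}\cdot\kappa(\Gamma)
\qquad\text{and}\qquad
\kappa(\Gamma)\ast[x]=\Gamma.
\]
The second identity shows that $\Mult$ is cyclic.

Given morphisms $f\colon\md{S}\to\md{T}$ and $g\colon\Mult\to\md{T}$ with $f$ onto, choose $s\in S$ with $f(s)=g([x])$, and put $h(\Gamma)=\kappa(\Gamma)\ast s$. By the stated properties of $\kappa$ and the module axioms, $h$ is a morphism. Finally,
\[
fh(\Gamma)=\kappa(\Gamma)\ast g([x])=g(\kappa(\Gamma)\ast[x])=g(\Gamma).
\]
So $\Mult$ is onto-projective, and Theorem~\ref{t:main} gives the REP.
\end{proof}

In particular, if $\Phi$ is an isomorphism between the modules of theories of two \doo's on $\Mult$, then both $\Phi$ and $\Phi^{-1}$ are induced by endomorphisms of $\Mult$. This is the multiset form of the isomorphism theorem of Blok and Pigozzi.

\begin{thebibliography}{9}

\bibitem{BJ}
W.~J. Blok and B. J\'onsson.
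Equivalence of consequence operations.
\emph{Studia Logica}, 83:91--110, 2006.

\bibitem{BP}
W.~J. Blok and D. Pigozzi.
\emph{Algebraizable Logics}.
Memoirs of the American Mathematical Society, vol.~77, no.~396, 1989.

\bibitem{CGMP}
P. Cintula, J. Gil-F\'erez, T. Moraschini, and F. Paoli.
An abstract approach to consequence relations.
\emph{The Review of Symbolic Logic}, 12(2):331--371, 2019. First posted on arXiv in October 2017.

\bibitem{FM}
J.~M. Font and T. Moraschini.
M-sets and the representation problem.
\emph{Studia Logica}, 103(1):21--51, 2015.

\bibitem{GG}
N. Galatos and J. Gil-F\'erez.
Modules over quantaloids: applications to the isomorphism problem in algebraic logic and $\pi$-institutions.
\emph{Journal of Pure and Applied Algebra}, 221(1):1--24, 2017.

\bibitem{GT}
N. Galatos and C. Tsinakis.
Equivalence of consequence relations: an order-theoretic and categorical perspective.
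\emph{The Journal of Symbolic Logic}, 74(3):780--810, 2009.

\bibitem{MPST}
A. Madanshekaf, A. P\v{r}enosil, Z. Khanjanzadeh Seresti, and C. Tsinakis.
Equivalence of multiset-based consequence relations.
arXiv:2404.04347, 2024.

\end{thebibliography}

\end{document}
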